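\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cl}{cl}
\setlist[enumerate,1]{label=(\roman*)}

\begin{document}
\title{On infinite geometries with isomorphic finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finite Steiner system $S(2,k,m)$ of sufficiently large girth occurs as the common isomorphism type of the planes of an infinite geometry of any given rank $\geq 4$. Moreover, infinite perfect matroid designs with lines of size $k$ and planes of size $m$ exist for all $k\geq 3$ and all large admissible $m$.
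\end{abstract}

\section{Introduction}

Projective and affine spaces can be recognized from their planes. By the theorem of Veblen and Young, a geometry of rank at least $4$ whose planes are projective is a projective space. Buekenhout \cite{Bue} proved the corresponding statement for affine planes of order at least $4$. For order $3$ one obtains in addition the triple systems of M.~Hall \cite{Hall60}, and Teirlinck \cite{Tei} treated the case where both kinds of planes are allowed. Buekenhout and Deherder \cite{BD} raised the general question: for which finite linear spaces $\pi$ is there a \emph{$\pi$-space}, that is, a geometry of rank at least $4$ all of whose planes are isomorphic to $\pi$? We refer to \cite{Del} for a survey. If $\pi$ is a Steiner system $S(2,k,m)$, then a $\pi$-space of rank $4$ is a perfect matroid design in the sense of \cite{YME}, and such designs are notoriously scarce, see \cite{Deza}. In all examples with $k\geq 3$ known to us, including those which come from subspace designs \cite{KSS}, every triangle generates a projective or an affine plane.

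This work is concerned mostly with finite geometries. Many existence problems of finite geometry become easy for infinite geometries, where missing objects can be added one at a time, see \cite{Hall43} and \cite{BC}. This is not so here as long as the planes are required to be finite. Completing one plane creates lines which lie partly in other, still incomplete planes, and all of these planes have to fit into the fixed space $\pi$ later on. The obstruction is real, since no $\pi$-space exists if $\pi$ is a non-Desarguesian projective plane.

In this note we show that the obstruction disappears as soon as $\pi$ contains finitely many freely generated configurations, which depend only on $k$ (Theorem~\ref{thm:main}). This holds for all Steiner systems of large girth, and for some Steiner system of every large admissible order. Thus we determine the possible sizes of lines and planes in infinite perfect matroid designs, up to finitely many values of $m$ for each $k$. We also obtain an infinite Steiner triple system generated by four points in which any three points generate a subsystem of bounded size. The idea is to complete all planes simultaneously, in such a way that the incomplete planes which appear in the process have bounded size. We do not settle the question of Buekenhout and Deherder for \emph{finite} $\pi$-spaces, see Remark~\ref{rem:finite}.

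\section{Steiner systems and cones}

We begin with the terminology. A \emph{geometry} is a simple finitary matroid, so it is given by a rank function $r$ on the finite subsets of a possibly infinite set of points. The flats of rank $2$ and $3$ are called \emph{lines} and \emph{planes}. A geometry of rank $3$ is the same as a linear space with more than one line. A \emph{subspace} is a set of points containing every line which it meets in two points.

If $M$ is a restriction of $M'$ and $W$ is a flat of $M'$, then the \emph{trace} $W\cap M$ is a flat of $M$. The union of a chain of geometries, each a restriction of the later ones, is a geometry.

\begin{df}
A \emph{perfect matroid design} is a geometry in which any two flats of the same finite rank have the same cardinality. A \emph{Steiner system} $S(2,k,m)$ is a geometry of rank $3$ with $m$ points in which every line has $k$ points. We call $m$ \emph{admissible} if $k-1$ divides $m-1$ and $k(k-1)$ divides $m(m-1)$.
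\end{df}

Admissibility is necessary for the existence of an $S(2,k,m)$. For the rest of the note we fix $k\geq 3$. A line is \emph{full} if it has $k$ points and \emph{short} if it has fewer. To \emph{enlarge} a short line of a linear space means to add new points to it until it is full, each new point being joined to each point off that line by a line with two points.

\begin{df}\label{df:free}
Let $F$ be a finite geometry of rank $3$ whose lines have at most $k$ points. Then $F^+$ denotes the result of enlarging every short line of $F$ once, and we put $F^{++}=(F^+)^+$.

Let $\pi$ be an $S(2,k,m)$. We say that $F$ is \emph{free in} $\pi$ if there is an injective map $F^{++}\to\pi$ which takes every full line of $F^{++}$ onto a line of $\pi$.
\end{df}

The second enlargement serves the following purpose.

\begin{remark}\label{rem:secants}
Any two points of $F^+$ lie on a full line of $F^{++}$, and every point of $F^{++}\setminus F^+$ lies on exactly one full line. Hence if $F$ is free in $\pi$, we may identify $F^+$ with a restriction of $\pi$ in such a way that no point of $\pi\setminus F^+$ lies on two lines each of which contains two points of $F^+$.

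Note also that $\pi^{++}=\pi$. So $\pi$ is free in itself.
\end{remark}

We now describe the incomplete planes which will occur in the construction.

\begin{df}\label{df:cone}
A \emph{near-pencil} consists of a line $B$, the \emph{base}, and one further point $w$, the \emph{apex}. A \emph{cone} is obtained from a near-pencil whose base has $2$ or $k$ points by enlarging some, possibly none, of the lines $\{w,b\}$, $b\in B$.

An $S(2,k,m)$ is called \emph{rich} if every cone is free in it.
\end{df}

Up to isomorphism there are only finitely many cones. Three non-collinear points form a cone, and so does the union of two intersecting lines with $2$ or $k$ points each, provided that all other lines have two points.

Rich systems are easy to come by. We use the following theorem of Barber, K\"uhn, Lo and Osthus \cite{BKLO}: there are $\varepsilon>0$ and $m_0$, depending on $k$, such that a graph with $m\geq m_0$ vertices and minimum degree at least $(1-\varepsilon)m$ decomposes into edge-disjoint copies of $K_k$, provided that all degrees are divisible by $k-1$ and the number of edges is divisible by $\binom k2$.

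\begin{lem}\label{lem:exist}
Let $F_1,\ldots,F_t$ be finite geometries of rank $3$ whose lines have at most $k$ points. For every sufficiently large admissible $m$ there is a rich $S(2,k,m)$ in which $F_1,\ldots,F_t$ are free.
\end{lem}

\begin{proof}
We may assume that all cones occur among the $F_i$. Place disjoint copies of the $F_i^{++}$ in a set of size $m$. Their full lines are edge-disjoint copies of $K_k$ in the complete graph $K_m$. Deleting their edges preserves both divisibility conditions and lowers each degree by an amount bounded independently of $m$. For large $m$ the remaining graph therefore decomposes into copies of $K_k$. These, together with the deleted copies, are the lines of the required system.
\end{proof}

Recall that an $S(2,k,m)$ has \emph{girth greater than} $g$ if for $2\leq j\leq g$ any $j$ lines cover at least $(k-2)j+3$ points.

\begin{lem}\label{lem:girth}
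There is a number $g(k)$ such that every $S(2,k,m)$ of girth greater than $g(k)$ is rich.
\end{lem}

\begin{proof}
Let $g(k)$ be the largest number of full lines in $F^{++}$ for a cone $F$. For such $F$, the points and full lines of $F^{++}$ are obtained from three non-collinear points by adding full lines one at a time. Each new line contains two earlier points, which are not on an earlier full line, and $k-2$ new points.

Map the first three points to non-collinear points of the Steiner system, and suppose that the first $j-1$ lines have been embedded. The line through the images of the next two points differs from the earlier lines. If it contains a third point of the image constructed so far, then $j\geq 2$, and we have $j$ lines covering at most
\[
3+(k-2)(j-1)+(k-3)=(k-2)j+2
\]
points. This is excluded by the girth. So the embedding extends.
\end{proof}

\section{Amalgams}

The basic step of the construction attaches a line or a plane to a given geometry. The rank formula used below is that of the proper amalgam of two matroids, see \cite{NPT} and \cite[Section~11.4]{Ox}. We include the short proof for the case which we need, since our geometries are infinite.

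\begin{lem}\label{lem:amalgam}
Let $M$ be a geometry and $F$ a finite flat of $M$ of rank $2$ or $3$. Let $N$ be a finite geometry of the same rank as $F$ which has $F$ as a restriction, with $N\cap M=F$. Suppose that no point of $N\setminus F$ lies on two lines of $N$ each of which contains two points of $F$.

Then there is a geometry $M'$ on $M\cup N$ which has $M$ and $N$ as restrictions and is spanned by $M$, such that every flat $W$ of finite rank satisfies
\begin{equation}\label{eq:rank}
r(W)=r_M(W\cap M)+r_N(W\cap N)-r_F(W\cap F).
\end{equation}
\end{lem}

\begin{proof}
For any $X\subseteq M\cup N$ put
\[
\eta(X)=r_M(X\cap M)+r_N(X\cap N)-r_F(X\cap F)\in\mathbb N\cup\{\infty\},
\]
and for finite $S$ let $r(S)=\min\{\eta(X)\mid X\supseteq S\}$. Call $X$ \emph{closed} if $X\cap M$ and $X\cap N$ are flats of $M$ and $N$, respectively.

The minimum is attained at a closed set. Indeed, if we add $\cl_M(X\cap M)$ to $X$, then the first term of $\eta$ is unchanged. The sets $X\cap N$ and $X\cap F$ gain the same points, so by submodularity in $N$ the second term grows by at most as much as the third. Hence $\eta$ does not increase. The same holds with $M$ and $N$ interchanged. Alternating the two operations leads to a closed set after finitely many steps, because $N$ is finite.

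Clearly $r$ is monotone and $r(\emptyset)=0$. Adding a point increases $\eta$ by at most $1$. For a point of $F$ this holds because the first two terms can only increase if the third one does.

For submodularity, write $\mu(A,B)=r(A)+r(B)-r(A\cup B)-r(A\cap B)$ in any geometry. Let $X_1,X_2$ be closed sets with finite $\eta$, and let $Y_i,Z_i,E_i$ be their intersections with $M,N,F$. Then
\begin{multline*}
\eta(X_1)+\eta(X_2)-\eta(X_1\cup X_2)-\eta(X_1\cap X_2)\\
=\mu_M(Y_1,Y_2)+\mu_N(Z_1,Z_2)-\mu_F(E_1,E_2).
\end{multline*}
The first two terms on the right are non-negative. As $F$ has rank at most $3$, the last term is $0$ unless $E_1,E_2$ are disjoint lines of $F$, in which case $\mu_F(E_1,E_2)=1$. In that case $Z_1,Z_2$ are the lines of $N$ spanned by $E_1,E_2$. They are disjoint by assumption, so $\mu_N(Z_1,Z_2)=1$ as well. Thus the right hand side is non-negative, and $r$ is the rank function of a matroid $M'$.

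We have $\eta(X)\geq r_M(X\cap M)$, with equality for $X\subseteq M$. So $M$ is a restriction of $M'$, and similarly so is $N$. Since $F$ spans $N$, the set $M$ spans $M'$. To see that $M'$ is simple, let $X$ be a closed set containing $u\in M\setminus F$ and $v\in N\setminus F$. Either $r_M(X\cap M)\geq 2$, or $X\cap M=\{u\}$ and $X\cap F=\emptyset$. In both cases $\eta(X)\geq 2$.

Finally, let $W$ be a flat of finite rank. Let $S$ consist of $W\cap N$ and a basis of $W\cap M$, and choose a closed set $X\supseteq S$ with $\eta(X)=r(S)=r(W)$. Then $W\subseteq X$ since $X$ is closed. Conversely, $r(S\cup\{x\})\leq\eta(X)=r(S)$ for all $x\in X$, so $X\subseteq W$. This proves \eqref{eq:rank}.
\end{proof}

We say that $M'$ arises by \emph{attaching $N$ along $F$}. Its lines and planes are easily listed.

\begin{lem}\label{lem:flats}
Let $M'$ arise from $M$ by attaching $N$ along $F$.
\begin{enumerate}
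\item Every line of $M'$ is a line of $N$, a line of $M$ not contained in $F$, or a pair $\{u,v\}$ with $u\in M\setminus F$ and $v\in N\setminus F$.
\item If $Y$ is a plane of $M$, then its closure in $M'$ is $Y\cup\cl_N(Y\cap F)$.
\item Every other plane of $M'$ is of the form $Y\cup Z$, with $Y$ a flat of $M$ and $Z$ a flat of $N$, where one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is a line disjoint from $F$ and $Z$ is a point of $N\setminus F$;
\item $Y$ and $Z$ are lines and $Y\cap F=Z\cap F$ is a single point;
\item $Y$ is a point of $M\setminus F$ and $Z$ is a line disjoint from $F$.
\end{enumerate}
If $N$ has rank $2$, then only {\rm(a)} occurs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be a line or a plane of $M'$ and put $Y=W\cap M$, $Z=W\cap N$. Then $Y\cap F=Z\cap F$, and by \eqref{eq:rank} we have $r(W)=r_M(Y)+d$, where $d=r_N(Z)-r_F(Z\cap F)$. Now $d=0$ means that $Z=\cl_N(Y\cap F)$. Next, $d=1$ means that $Z$ is a point outside $F$ or a line meeting $F$ in exactly one point. Finally, $d=2$ means that $Z$ is a line disjoint from $F$, and no larger value occurs. This gives (ii) and (iii).

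For (i) we may assume $W\not\subseteq N$, so $Y\not\subseteq F$. If $Y$ is a line, then $|Y\cap F|\leq1$ and $d=0$, so $W=Y$. If $Y$ is a point, then $Z\cap F=\emptyset$ and $d=1$, so $Z$ is a point.
\end{proof}

\section{Free completions}

Throughout this section, $\pi$ is a rich $S(2,k,m)$.

\begin{df}
A \emph{partial $\pi$-space} is a geometry of rank at least $4$, possibly infinite, in which every line has at most $k$ points and every plane is finite and free in $\pi$.
\end{df}

Let $M$ be a partial $\pi$-space. We extend $M$ in two phases, first completing all its lines and then all its planes. The order matters: we will see that no line created in the second phase is enlarged again before the phase ends, and this is what keeps the new planes small.

For the first phase, well-order the short lines of $M$. Attach along each such line $\ell$ in turn a line $\ell^+$ with $k$ points, taking unions at limit stages. By Lemma~\ref{lem:flats}(i), the line $\ell$ is unchanged until its turn comes. Call the resulting geometry $M^+$, and put $\ell^+=\ell$ if $\ell$ is a full line of $M$.

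\begin{lem}\label{lem:phase1}
\leavevmode
\begin{enumerate}
\item The full lines of $M^+$ are the lines $\ell^+$, where $\ell$ is a line of $M$. All other lines of $M^+$ have two points.
\item The closure in $M^+$ of a plane $F$ of $M$ is $F^+$. If $F,G$ are distinct planes of $M$, then $F^+\cap G^+$ is empty, a point or a full line.
\item Every other plane of $M^+$ is a near-pencil whose base has $2$ or $k$ points.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) and the first claim of (ii) follow by induction from Lemma~\ref{lem:flats}(i) and (ii). A point of $\ell^+\setminus\ell$ belongs to $F^+$ only if $\ell\subseteq F$. Hence $F^+\cap G^+=\ell^+$ if $F\cap G$ is a line $\ell$, and $F^+\cap G^+=F\cap G$ otherwise.

For (iii), let $W$ be a plane of $M^+$ such that $W\cap M$ has rank less than $3$. Consider the first stage at which the trace of $W$ has rank $3$. This is a successor stage. By Lemma~\ref{lem:flats}(iii) the trace is then a near-pencil whose apex $v$ is not in $M$. By Lemma~\ref{lem:flats}(ii) it changes later on only when it contains the line $\ell$ of $M$ which is being enlarged. Since $v\notin\ell$, this line must be the base. So $W$ is a near-pencil, and its base has $2$ or $k$ points by (i).
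\end{proof}

For the second phase, choose for every plane $F$ of $M$ a copy $\pi_F$ of $\pi$ containing $F^+$ as in Remark~\ref{rem:secants}. We take the sets $\pi_F\setminus F^+$ to be disjoint from each other and from $M^+$. Well-order the planes of $M$ and attach $\pi_F$ along $F^+$ for each $F$ in turn, again taking unions at limit stages.

We have to check that $F^+$ is still a flat when its turn comes. For $G\neq F$ the set $F^+\cap G^+$ is empty, a point or a full line, so it is a flat of $\pi_G$. By Lemma~\ref{lem:flats}(ii), attaching $\pi_G$ therefore changes neither $F^+$ nor, if it has already been attached, $\pi_F$. So Lemma~\ref{lem:amalgam} applies at every step. Call the resulting geometry $M^*$.

\begin{prop}\label{prop:step}
Every line of $M^*$ has two points or is a line of some $\pi_F$. Every plane of $M^*$ is one of the $\pi_F$ or a cone. In particular, $M^*$ is a partial $\pi$-space spanned by $M$.
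\end{prop}

\begin{proof}
Every line $\ell^+$ lies in some $F^+$. So the first claim follows from Lemma~\ref{lem:phase1}(i) and Lemma~\ref{lem:flats}(i). In the same way, all lines have $2$ or $k$ points at every stage of the second phase.

Let $W$ be a plane of $M^*$ different from all $\pi_F$. Suppose that the trace $Y$ of $W$ at some stage has rank $3$, and that $\pi_F$ is attached next. Then $Y\neq F^+$. By Lemma~\ref{lem:flats}(ii), the trace changes only if $Y\cap F^+$ is a line with two points, and then this line is enlarged. Thus we have:

\smallskip
\noindent$(*)$\quad once the trace of $W$ has rank $3$, it changes only by the enlargement of lines which consist of two points of $M^+$.
\smallskip

Suppose first that $W\cap M^+$ has rank $3$. By Lemma~\ref{lem:phase1} it is a near-pencil, say with base $B$ and apex $w$. By $(*)$ the only lines that can be enlarged are the lines $\{w,b\}$ with $b\in B$, and the base itself if $|B|=2$. Hence $W$ is a cone.

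Otherwise consider the first stage at which the trace of $W$ has rank $3$. This is a successor stage, at which some $\pi_F$ is attached. The trace is then of the form $Y\cup Z$ as in Lemma~\ref{lem:flats}(iii), and all its lines other than $Y$ and $Z$ have two points. The points of $Z\setminus Y$ lie in $\pi_F\setminus F^+$, so $W\cap M^+\subseteq Y$. By $(*)$ the only line that can be enlarged later is $Y$. Therefore $W$ is a near-pencil in cases (a) and (c), and the union of two intersecting lines in case (b). In each case $W$ is a cone.

Cones are free in $\pi$ because $\pi$ is rich, and $\pi$ is free in itself. So $M^*$ is a partial $\pi$-space. It is spanned by $M$ by Lemma~\ref{lem:amalgam}.
\end{proof}

We can now iterate the construction.

\begin{thm}\label{thm:main}
Let $\pi$ be a rich $S(2,k,m)$, where $k\geq3$. Every partial $\pi$-space $M$ is a spanning restriction of a $\pi$-space $M_\omega$ of cardinality at most $|M|+\aleph_0$. Moreover, every finite subspace of $M_\omega$ of rank at least $4$ is contained in $M$.
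\end{thm}

\begin{proof}
Put $M_0=M$, $M_{n+1}=M_n^*$ and $M_\omega=\bigcup_{n<\omega}M_n$. By Proposition~\ref{prop:step} all $M_n$ are partial $\pi$-spaces spanned by $M$. Each step adds finitely many points for every line and every plane, which gives the bound on the cardinality.

Three independent points of $M_n$ span a plane isomorphic to $\pi$ in $M_{n+1}$. A plane $F$ isomorphic to $\pi$ satisfies $F=F^+=\pi_F$, so it is never changed again. Hence all planes of $M_\omega$ are isomorphic to $\pi$.

Now let $X$ be a finite subspace of $M_\omega$ of rank at least $4$. It suffices to show that $X\subseteq M_{n+1}$ implies $X\subseteq M_n$. So assume $X\subseteq M_{n+1}$. Then any two points of $X$ lie on a full line of $M_{n+1}$ which is contained in $X$.

A point $v\in M_{n+1}\setminus M_n^+$ lies in exactly one of the planes $\pi_F$ attached to $M_n^+$. By Proposition~\ref{prop:step} all full lines through $v$ lie in this plane. Since $X$ is not contained in a plane, $v\notin X$. Thus $X\subseteq M_n^+$.

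By Lemma~\ref{lem:phase1}(i), a point of $M_n^+\setminus M_n$ lies on only one full line of $M_n^+$. Every point of $X$ lies on at least two such lines. Hence $X\subseteq M_n$.
\end{proof}

The free geometry on a set of points, in which all finite subsets are independent, is a partial $\pi$-space as soon as it has at least four points, because its planes are cones. Together with Lemma~\ref{lem:girth} we obtain:

\begin{cor}\label{cor:pi}
Let $4\leq r\leq\aleph_0$. For every rich $S(2,k,m)$, and in particular for every $S(2,k,m)$ of girth greater than $g(k)$, there is a countably infinite geometry of rank $r$ all of whose planes are isomorphic to this Steiner system. All its flats of rank at least $4$ are infinite.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the free geometry $M$ on $r$ points. A finite flat of rank at least $4$ would be contained in $M$, but $M$ contains no full line.
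\end{proof}

\section{Finite vs.\ infinite}

In a finite perfect matroid design the sizes of the flats satisfy many numerical conditions. The next result shows that in the infinite case the only conditions on lines and planes are, for large $m$, those which hold inside a single plane.

\begin{cor}\label{cor:pmd}
For every $k\geq 3$ there is a number $m_k$ such that for $m\geq m_k$ and $4\leq r\leq\aleph_0$ the following are equivalent:
\begin{enumerate}
\item there is a countably infinite perfect matroid design of rank $r$ whose lines have $k$ points and whose planes have $m$ points;
\item $m$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
The planes of a design as in (i) are Steiner systems $S(2,k,m)$, so (i) implies (ii). The converse follows from Lemma~\ref{lem:exist} and Corollary~\ref{cor:pi}.
\end{proof}

There are no forbidden finite configurations either. In particular, these designs need not be representable over any division ring.

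\begin{cor}\label{cor:universal}
Every finite geometry $M$ of rank at least $4$ is a restriction of a countably infinite perfect matroid design of the same rank whose planes are finite, pairwise isomorphic, and have at least three points on every line.
\end{cor}

\begin{proof}
Choose $k\geq3$ such that all lines of $M$ have at most $k$ points. By Lemma~\ref{lem:exist} there is a rich $S(2,k,m)$ with $m>|M|$ in which all planes of $M$ are free. Apply Theorem~\ref{thm:main}. A flat of $M_\omega$ of rank at least $4$ has more than $m$ points, so it is not contained in $M$. Hence it is countably infinite.
\end{proof}

A finitely generated Steiner triple system is finite if all its triangles generate Fano planes, since it is then a projective space. It is also finite if all its triangles generate affine planes of order $3$, because finitely generated commutative Moufang loops of exponent $3$ are finite, see \cite{Bruck}. The corresponding Burnside problem for subsystems of bounded size has a negative answer.

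\begin{cor}\label{cor:burnside}
There are a number $m$ and an infinite Steiner triple system, generated by four points, in which any three points generate a subsystem with at most $m$ points.
\end{cor}

\begin{proof}
Let $\pi$ be a rich $S(2,3,m)$ and let $M$ be the free geometry on four points. The subspace $X$ of $M_\omega$ generated by $M$ is a Steiner triple system. It has rank $4$ and is not contained in $M$, so it is infinite by Theorem~\ref{thm:main}. Any three of its points lie in a plane of $M_\omega$, which is a subspace with $m$ points.
\end{proof}

\begin{remark}\label{rem:finite}
Some assumption on $\pi$ is needed in Theorem~\ref{thm:main}, as non-Desarguesian projective planes show. Richness is not necessary, however: the Fano plane is not rich. We do not know whether $\pi$-spaces exist for the Steiner triple systems on $13$ points, which are too small for our argument. Also, the geometries in Corollary~\ref{cor:pi} contain no finite subspace of rank $4$. So the construction gives no information on whether a finite $\pi$-space can exist for a rich Steiner system $\pi$.
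\end{remark}

\end{document}
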